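\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Cinf{{\mathcal C}^\infty}
\def\eps{\varepsilon}
\def\Gen{{\mathcal G}}
\def\Genld{\Gen_{\mathrm{ld}}}
\def\wt{\widetilde}
\def\GenC{\wt\C}
\def\GenR{\wt\R}
\DeclareMathOperator\id{id}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Int{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Ring isomorphisms of algebras of Colombeau generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ring isomorphisms between the special Colombeau algebras of two connected manifolds of positive dimension, without assuming linearity or continuity. Each of them factors uniquely into a change of scalars, taken from a group that does not depend on the manifolds, and composition with a generalized diffeomorphism. This gives a geometric criterion for the two algebras to be isomorphic. The ring determines the manifold up to diffeomorphism if the manifold is the interior of a compact manifold or has dimension at most two. In each dimension at least four, there are continuum many manifolds with isomorphic algebras, no two of which are homotopy equivalent.
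\end{abstract}

\maketitle

\section{Introduction}
A smooth manifold can be recovered from its smooth functions: every algebra isomorphism $\Cinf(X)\to\Cinf(Y)$ is the pullback by a diffeomorphism \cite{Grabowski, Mrcun}. For real-valued functions the ring structure is enough, because a ring isomorphism preserves the order and is therefore linear.

Let $\Gen(X)$ be the special algebra of Colombeau generalized functions on $X$ \cite{GKOS}, and $\GenC$ the ring of generalized numbers. Vernaeve \cite{V} proved that every $\GenC$-linear algebra isomorphism $\Gen(X)\to\Gen(Y)$ is composition with an invertible, locally defined generalized map from $Y$ to $X$. Burtscher \cite{Burtscher} obtained the analogous result, with globally defined maps, for the variant of the theory in which representatives depend smoothly on the parameter. Both theorems assume linearity over the generalized numbers, and the relation between the manifolds that they provide is $\dim X=\dim Y$. The classical argument does not remove the assumption: $\Q$ is not dense in $\GenR$, the ring $\GenC$ has many automorphisms, and it is not evident that constants are mapped to constants.

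We show (theorem~\ref{main}) that for connected $X$, $Y$ of positive dimension, the ring isomorphisms $\Gen(X)\to\Gen(Y)$ are exactly the maps
\[u\mapsto(\sigma_*u)\circ h.\]
Here $\sigma$ belongs to a group $\Sigma$ of automorphisms of $\GenC$ that is the same for all manifolds, $\sigma_*$ is an explicit extension of $\sigma$ to $\Gen(X)$, and $h$ is a generalized map represented by diffeomorphisms between open subsets. The pair $(\sigma,h)$ is unique. It follows that $\Gen(X)$ and $\Gen(Y)$ are isomorphic as rings iff they are isomorphic as $\GenC$-algebras, iff $X$ and $Y$ are asymptotically diffeomorphic, a condition that does not refer to generalized functions (corollary~\ref{criterion}).

One would then expect $\Gen(X)$ to determine $X$. We prove this for compact manifolds, for interiors of compact manifolds with boundary and in dimension at most two (theorem~\ref{rigid}), and we disprove it in every dimension at least four (theorem~\ref{examples}). The counterexamples also show that the locally defined maps in \cite{V} cannot be replaced by globally defined ones, even for isomorphisms. The remaining three-dimensional manifolds are not decided here.

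The main step is an algebraic characterization of the constants: they are the elements annihilated by all derivations of the ring $\Gen(X)$ (theorem~\ref{derivations}). Derivations that are linear over the constants were identified with generalized vector fields by Kunzinger and Steinbauer \cite{KS}. We show that this linearity is automatic.

\section{Preliminaries}
Manifolds are smooth, Hausdorff, second countable and without boundary. The letters $X$, $Y$ denote \emph{connected manifolds of positive dimension}. We regard each of them as a submanifold of a Euclidean space, and for $X\subseteq\R^d$ we fix a smooth retraction $\pi\colon W\to X$ of an open neighbourhood $W$. If $X$ is open in $\R^d$, we take $W=X$. The notation $K\Subset X$ means that $K$ is a compact subset of $X$.

A net of numbers indexed by $\eps\in(0,1)$ is moderate if it is $O(\eps^{-m})$ for some $m\in\N$, and negligible if it is $O(\eps^m)$ for all $m$, as $\eps\to0$. The rings $\GenC$ and $\GenR$ consist of the classes $[c_\eps]$ of moderate complex, respectively real, nets modulo negligible ones. The algebra $\Gen(X)$ is formed in the same way from nets of complex-valued smooth functions, the estimates being imposed on each derivative, uniformly on each compact set. We put $\rho=[\eps]$. In $\GenR$, $a\le b$ means that this holds for suitable representatives, or equivalently that $b-a$ is a square. An invertible $a\ge0$ satisfies $a\ge\rho^m$ for some $m$. The sets $\{|c|\le\rho^m\}$ are a base of neighbourhoods of $0$ for the sharp topology on $\GenC$. The idempotents of $\GenC$ are the classes $e_S$ of characteristic functions of sets $S\subseteq(0,1)$ \cite{AJOS}.

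For $K\Subset\R^d$, let $\wt K\subseteq\GenR^d$ be the set of classes of nets in $K$, and let $\wt X_c=\bigcup_{K\Subset X}\wt K$. We use the following facts \cite[\S\S1.2, 3.2]{GKOS}. The algebras $\Gen$ form a sheaf. An element $u\in\Gen(X)$ is determined by its point values $u(x)=[u_\eps(x_\eps)]$, $x\in\wt X_c$, and we identify it with this function. For $K\Subset X$ there is $M$ with
\begin{equation}\label{lip}
|u(x)-u(x')|\le\rho^{-M}|x-x'|\qquad(x,x'\in\wt K).
\end{equation}
An estimate on point values that holds throughout $\wt K$ holds for representatives uniformly on $K$, up to a negligible net, as one sees by choosing a worst point for each $\eps$. For open $\Omega\subseteq\R^d$, the algebra $\Gen(\Omega)$ is complete in its sharp topology, in which $u_n\to0$ iff $[\sup_K|\partial^\alpha u_{n,\eps}|]\to0$ in $\GenR$ for all $K\Subset\Omega$ and all $\alpha$ \cite{Garetto}.

Let $(h_\eps)$ be a net of smooth maps from open subsets of $Y$ into $X$. It is \emph{c-bounded} if for each $L\Subset Y$ there is $K\Subset X$ such that $h_\eps$ is defined on $L$ and $h_\eps(L)\subseteq K$ for small $\eps$. The c-bounded nets with moderate components, modulo negligible differences, form $\Genld[Y,X]$. The classes with a representative defined on all of $Y$ form $\Gen[Y,X]$. Every $F\in\Gen(Y)^d$ with $F(\wt Y_c)\subseteq\wt X_c$ defines an element of $\Genld[Y,X]$, and $u\circ h\in\Gen(Y)$ for $u\in\Gen(X)$ and $h\in\Genld[Y,X]$ \cite[Prop.~A.6, Cor.~A.7]{V}.

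\begin{thm}[Vernaeve {\cite[Thm.~4.5, Cor.~5.2]{V}}]\label{vernaeve}
\hfil
\begin{enumerate}
\item Every unital multiplicative $\GenC$-linear map $\Gen(X)\to\GenC$ is the evaluation at a point of $\wt X_c$.
\item Every $\GenC$-algebra isomorphism $\Gen(X)\to\Gen(Y)$ has the form $u\mapsto u\circ h$ for a unique $h\in\Genld[Y,X]$. The map $h$ has an inverse in $\Genld[X,Y]$, and $\dim X=\dim Y$.
\end{enumerate}
\end{thm}

\begin{df}
An element of $\Genld[Y,X]$ is a \emph{generalized diffeomorphism} if it has a representative $(h_\eps)$ consisting, for small $\eps$, of diffeomorphisms between open subsets of $Y$ and $X$, such that $(h_\eps^{-1})$ represents an element of $\Genld[X,Y]$.
\end{df}
Composition with a generalized diffeomorphism is clearly an isomorphism of $\GenC$-algebras. A criterion for recognizing these maps is proved in the appendix.

\section{Derivations of $\Gen(X)$}
The supply of idempotents in $\GenC$ gives a principle of uniform boundedness.

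\begin{lemma}\label{uniform}
Let $\sigma$ be a ring automorphism of $\GenC$ and $\emptyset\ne K\Subset\R^d$. Let $T\colon\wt K\to\GenR$ satisfy $\sigma(e)T(z)=\sigma(e)T(z')$ whenever $e$ is an idempotent with $ez=ez'$. Let $b_1,b_2,\dots\in\GenR$. If for each $z$ there is $k$ with $T(z)\le b_k$, then one $k$ serves for all $z$.
\end{lemma}
\begin{proof}
Otherwise, for each $k$ there are $z_k\in\wt K$, $m_k\in\N$ and a set $S_k$ accumulating at $0$ such that $e_{S_k}(T(z_k)-b_k)\ge e_{S_k}\rho^{m_k}$. Choose a strictly decreasing null sequence whose terms are assigned to the sets $S_k$, each set receiving infinitely many of its own elements. Shrinking $S_k$ to these elements, we may assume that the $S_k$ are pairwise disjoint.

The idempotents $\sigma^{-1}(e_{S_k})=e_{S_k'}$ are pairwise orthogonal. Removing $S_1'\cup\dots\cup S_{k-1}'$ from $S_k'$ does not change $e_{S_k'}$, so we may assume that the $S_k'$ are pairwise disjoint too. Define $z\in\wt K$ by a net in $K$ that agrees on $S_k'$ with a representative of $z_k$. Then $e_{S_k}T(z)=e_{S_k}T(z_k)$ for all $k$, so $T(z)\le b_k$ fails for all $k$.
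\end{proof}

\begin{thm}\label{derivations}
Let $D\colon\Gen(X)\to\Gen(X)$ be additive and satisfy $D(uv)=uDv+vDu$. Then $Dc=0$ for each $c\in\GenC$. Hence $D$ is $\GenC$-linear.
\end{thm}
\begin{proof}
The Leibniz rule gives $D1=Di=0$ and $De=0$ for each idempotent $e$, so $D(eu)=eDu$. Let $K$ be a compact subset of a chart domain and $p\in\wt K$. It suffices to show that the derivation $D_p(c)=(Dc)(p)$ of $\GenC$ vanishes. Let $K'$ be a compact neighbourhood of $K$ in the chart domain, and let $t\in\Cinf(X)$ be real-valued and equal to the first coordinate on $K'$.

For $w\in\Gen(X)$, let $\|w\|\in\GenR$ be the class of the $\mathcal C^1$-norms of $w_\eps$ on $K'$, taken in the chart. Apply lemma~\ref{uniform} to the closed unit disc in $\C$, with $\sigma=\id$, $T(z)=\|D(\rho^{-k}z)\|$ and $b_l=\rho^{-l}$. For each $k\ge0$ we obtain $M_k$ such that
\begin{equation}\label{Dbound}
\|Dc\|\le\rho^{-M_k}\qquad(c\in\GenC,\ |c|\le\rho^{-k}).
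\end{equation}

Let $N=[N_\eps]$, where the $N_\eps$ are positive integers and $N\le\rho^{-k}$. We show that $D_p(N)=0$. Fix $m>k$. For integers $0\le j\le N_\eps$, let $p_{\eps,j}$ be obtained from $p_\eps$ by subtracting $(N_\eps-j)\eps^m$ from its first coordinate. For small $\eps$, these points lie on a segment in $K'$. Choose a smooth $\beta\colon\R\to\R$ with $\beta(s+1)=\beta(s)+1$ and $\beta=0$ on $[-\frac14,\frac14]$, and let $v\in\Gen(X)$ be the staircase function
\[v_\eps=\beta\big(N_\eps+\eps^{-m}(t-t(p_\eps))\big).\]

Let $j=[j_\eps]$ be given by integers $0\le j_\eps\le N_\eps$, and put $p_j=[p_{\eps,j_\eps}]$. Take $\chi_0\in\Cinf(\R)$ supported in $[-\frac14,\frac14]$ with $\chi_0(0)=1$, and let $\chi=[\chi_0(\eps^{-m}(t-t(p_{\eps,j_\eps})))]$. Then $\chi\cdot(v-j)=0$, $\chi(p_j)=1$ and $v(p_j)=j$. Applying $D$ to the first identity and evaluating at $p_j$ gives
\begin{equation}\label{plateau}
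(Dv)(p_j)=(Dj)(p_j).
\end{equation}
If $j_\eps<N_\eps$ for all $\eps$, then $D(j+1)=Dj$ together with \eqref{Dbound} and \eqref{plateau} yields
\[|(Dv)(p_{j+1})-(Dv)(p_j)|=|(Dj)(p_{j+1})-(Dj)(p_j)|\le\rho^{m-M_k}.\]
Let $(w_\eps)$ represent $Dv$, and choose $j_\eps$ so as to maximize $|w_\eps(p_{\eps,j+1})-w_\eps(p_{\eps,j})|$ over $0\le j<N_\eps$. Summing these $N_\eps$ differences, we get
\[|(Dv)(p_N)-(Dv)(p_0)|\le\rho^{m-M_k-k}.\]
By \eqref{plateau}, the left side is $|D_p(N)|$. Since $m$ is arbitrary, $D_p(N)=0$. Taking differences, $D_p$ vanishes on the class of every moderate net of integers.

Finally, let $c\in\GenC$, $N=[\lceil1/\eps\rceil]$ and $m\in\N$. Write $N^mc=a+ib+z$, where $a$, $b$ are represented by integers and $|z|\le1$. Then $N^mD_p(c)=D_p(z)$, so $|D_p(c)|\le\rho^{m-M_0}$ by \eqref{Dbound}. Hence $D_p(c)=0$.
\end{proof}

\begin{cor}\label{constants}
Every ring isomorphism $\phi\colon\Gen(X)\to\Gen(Y)$ maps $\GenC$ onto $\GenC$.
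\end{cor}
\begin{proof}
Let $c\in\GenC$ and let $\xi$ be a smooth vector field on $Y$, with Lie derivative $L_\xi$. The theorem applied to $\phi^{-1}L_\xi\phi$ gives $L_\xi\phi(c)=0$. As $Y$ is connected, integration along paths shows that $\phi(c)$ is constant. The same argument applies to $\phi^{-1}$.
\end{proof}

\section{Automorphisms of $\GenC$ acting on $\Gen(X)$}
Call a ring automorphism $\sigma$ of $\GenC$ \emph{real} if $\sigma(\GenR)=\GenR$, and let it act componentwise on $\GenR^d$. A real automorphism fixes $\Q$ and preserves squares in $\GenR$, hence the order. Since $\sigma(i)^2=-1$, we have $\sigma(i)=(2e-1)i$ for an idempotent $e$. So $\sigma$ commutes with conjugation, and $|\sigma z|=\sigma(|z|)$ for $z$ in $\GenC$ or $\GenR^d$. From $\sigma^{-1}(\rho)\ge\rho^m$ we get $\sigma(\rho^m)\le\rho$, so $\sigma$ is continuous in the sharp topology.

We say that $z\in\GenR^d$ is \emph{near} $K\Subset\R^d$ if $\dist(z_\eps,K)\to0$ as $\eps\to0$.

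\begin{lemma}\label{near}
If $\sigma$ is real and $z$ is near $K$, then $\sigma z$ is near $K$.
\end{lemma}
\begin{proof}
Let $K\subseteq\{|x|<R\}$ with $R\in\N$, and let $\eta>0$ be rational. Choose a polynomial $P$ with rational coefficients such that $|P-\dist(\cdot,K)|\le\eta$ on $\{|x|\le R+1\}$. Then $|z|\le R$ and $P(z)\le2\eta$. Applying $\sigma$ gives $|\sigma z|\le R$ and $P(\sigma z)\le2\eta$. So $\dist((\sigma z)_\eps,K)\le4\eta$ for small $\eps$.
\end{proof}

Thus a real $\sigma$ permutes $\wt\Omega_c$ for each open $\Omega\subseteq\R^d$, and for $u\in\Gen(\Omega)$ we can form the function
\[u^\sigma=\sigma\circ u\circ\sigma^{-1}\colon\wt\Omega_c\to\GenC.\]

\begin{df}
$\Sigma$ is the group of real automorphisms $\sigma$ of $\GenC$ such that $v^\sigma$ and $v^{\sigma^{-1}}$ belong to $\Gen(\R)$ for each $v\in\Gen(\R)$.
\end{df}

\begin{prop}\label{several}
Let $\sigma\in\Sigma$, let $\Omega\subseteq\R^d$ be open and let $u\in\Gen(\Omega)$. Then $u^\sigma\in\Gen(\Omega)$.
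\end{prop}
\begin{proof}
If $\chi\in\Cinf_c(\Omega)$ equals $1$ on a neighbourhood of $K\Subset\Omega$, then $u^\sigma=(\chi u)^\sigma$ on $\wt K$ by lemma~\ref{near}. By the sheaf property, we may therefore assume that $\Omega=\R^d$, and it suffices to show that $U=u^\sigma$ belongs to $\Gen(Q)$ for each bounded open cube $Q$. Let $K=\overline Q$ and $U_\alpha=(\partial^\alpha u)^\sigma$. Apply $\sigma$ to Taylor's estimate for $u$ on a larger cube. For each $k\ge0$ we obtain $M_k$ such that
\begin{equation}\label{taylor}
\Big|U(x')-\sum_{|\alpha|\le k}\frac{U_\alpha(x)}{\alpha!}(x'-x)^\alpha\Big|\le\rho^{-M_k}|x'-x|^{k+1}\qquad(x,x'\in\wt K).
\end{equation}

We first approximate $U$ by nets of step functions. Let $a\in\N$ and $l=a^2+M_0$. Joining the points of a grid one after another, we find a moderate net of smooth curves $\Gamma_\eps\colon\R\to K$ such that $\Gamma_\eps([0,1])$ contains a finite $\eps^l$-dense subset of $K$. Let $\Gamma=[\Gamma_\eps]$. Then $\gamma=\Gamma^{\sigma^{-1}}\in\Gen(\R)^d$ has real, bounded values, so $u\circ\gamma\in\Gen(\R)$ and
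\[g:=U\circ\Gamma=(u\circ\gamma)^\sigma\in\Gen(\R).\]
Choose Borel maps $t_\eps\colon K\to[0,1]$ with finitely many values such that $|\Gamma_\eps(t_\eps(x))-x|\le\eps^l$. Put $V_\eps=g_\eps\circ t_\eps$, extended by zero outside $K$. The net $(\sup|V_\eps|)$ is moderate, and \eqref{taylor} with $k=0$ gives
\begin{equation}\label{step}
\big|U(x)-[V_\eps(x_\eps)]\big|\le\rho^{a^2}
\end{equation}
for every net $(x_\eps)$ in $K$, where $x=[x_\eps]$.

Let $\varphi$ be a test function with integral $1$ supported in the unit ball. Put $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ and $w_a=[V_\eps*\varphi_{\eps^a}]\in\Gen(Q)$. Let $x\in\wt Q_c$ and $|\alpha|=k$, and let $P_\eps$ be polynomials of degree at most $k$ representing the Taylor polynomial in \eqref{taylor}. By \eqref{taylor} and \eqref{step},
\[\Big[\sup_{|x'-x_\eps|\le\eps^a}|V_\eps(x')-P_\eps(x')|\Big]\le\rho^{a^2}+\rho^{a(k+1)-M_k}.\]
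The functions $\partial^\alpha(P_\eps*\varphi_{\eps^a})$ are constants that represent $U_\alpha(x)$. Hence
\[|\partial^\alpha w_a(x)-U_\alpha(x)|\le\|\partial^\alpha\varphi\|_{L^1}\big(\rho^{a^2-ak}+\rho^{a-M_k}\big).\]
This bound does not depend on $x$. So $(w_a)_a$ is a Cauchy sequence in $\Gen(Q)$, and its limit has the point values $U(x)$.
\end{proof}

An automorphism need not map $\wt X_c$ to itself when $X$ is a submanifold. By lemma~\ref{near} it maps $\wt X_c$ into $\wt W_c$, so we can correct it by the retraction and put
\[s_\sigma=\pi\circ\sigma\colon\wt X_c\to\wt X_c.\]

\begin{lemma}\label{secant}
Let $\sigma$ be real, $K\Subset X$, and let $K'$ be a compact neighbourhood of $K$ in $X$. Then
\begin{enumerate}
\item $s_\sigma(\wt K)\subseteq\wt{K'}$ and $s_\sigma^{-1}(\wt K)\subseteq\wt{K'}$;
\item $|s_\sigma(x)-s_\sigma(x')|\ge\frac12\sigma(|x-x'|)$ for $x,x'\in\wt K$.
\end{enumerate}
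\end{lemma}
\begin{proof}
(1) For $x\in\wt X_c$, the point $\sigma x$ is near a compact subset of $X$, so the representatives of $\sigma x-s_\sigma(x)$ tend to $0$. By lemma~\ref{near} for $\sigma$ and $\sigma^{-1}$, it follows that $x$ is near $K$ iff $s_\sigma(x)$ is near $K$. A point of $\wt X_c$ that is near $K$ belongs to $\wt{K'}$.

(2) Let $C$ be the set of triples $(x,x',v)\in K\times K\times S^{d-1}$ such that $x-x'=|x-x'|v$, and such that $v\in T_xX$ if $x=x'$. It is compact, because limits of secant directions at a point are tangent. There is $\eta>0$ such that
\[|\pi(z)-\pi(z')|\ge\tfrac12|z-z'|\]
whenever $(z,z',v)$ lies within distance $\eta$ of $C$ and $z-z'\in\R v$. Otherwise a sequence of counterexamples would converge to some $(x,x',v)\in C$. Along it, $|\pi(z)-\pi(z')|/|z-z'|$ tends to $1$ if $x\ne x'$, and to $|d\pi_x(v)|=1$ if $x=x'$, a contradiction.

Given $x,x'\in\wt K$, choose $v$ with $(x,x',v)\in\wt C$. Then $\sigma x-\sigma x'=\sigma(|x-x'|)\,\sigma v$, and we can choose representatives that satisfy this identity for each $\eps$. As $(\sigma x,\sigma x',\sigma v)$ is near $C$, the inequality above applies for small $\eps$.
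\end{proof}

\begin{prop}\label{lift}
For $\sigma\in\Sigma$, the formula
\[\sigma_*u=\sigma\circ u\circ\pi\circ\sigma^{-1}\]
defines a ring automorphism $\sigma_*$ of $\Gen(X)$ that extends $\sigma$.
\end{prop}
\begin{proof}
The function $\sigma_*u$ is the restriction to $X$ of $(u\circ\pi)^\sigma$, which lies in $\Gen(W)$ by proposition~\ref{several}. So $\sigma_*$ is a ring endomorphism of $\Gen(X)$ that extends $\sigma$. Moreover,
\[\sigma_*\big((\sigma^{-1})_*u\big)=u\circ k,\qquad k=s_\sigma\circ s_{\sigma^{-1}}=\pi\circ\pi^\sigma|_X.\]
As $\pi^\sigma\in\Gen(W)^d$ maps $\wt X_c$ into $\wt W_c$, we have $k\in\Genld[X,X]$. By lemma~\ref{secant}, $|k(x)-k(x')|\ge\frac14|x-x'|$ on $\wt X_c$, and the preimage under $k$ of each $\wt K$ is contained in some $\wt{K''}$ with $K''\Subset X$. By proposition~\ref{inversion}, $k$ is a generalized diffeomorphism. So $\sigma_*(\sigma^{-1})_*$ is bijective. The same holds for $(\sigma^{-1})_*\sigma_*$, and therefore for $\sigma_*$.
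\end{proof}

\section{Ring isomorphisms $\Gen(X)\to\Gen(Y)$}
\begin{prop}\label{admissible}
Let $\phi\colon\Gen(X)\to\Gen(Y)$ be a ring isomorphism. Then its restriction $\sigma$ to $\GenC$ belongs to $\Sigma$.
\end{prop}
\begin{proof}
By corollary~\ref{constants}, $\sigma$ is an automorphism of $\GenC$. For $y\in\wt Y_c$, the map $u\mapsto\sigma^{-1}(\phi(u)(y))$ is unital, multiplicative and $\GenC$-linear. By theorem~\ref{vernaeve}(1), there is $f(y)\in\wt X_c$ with
\begin{equation}\label{points}
\phi(u)(y)=\sigma\big(u(f(y))\big)\qquad(u\in\Gen(X)).
\end{equation}
The same construction for $\phi^{-1}$ gives an inverse of $f\colon\wt Y_c\to\wt X_c$.

We show first that $\sigma$ is real. Choose $v\in\Cinf(X)$ and $K\Subset X$ with $v(X)=v(K)=[-2,2]$. Then $v(\wt X_c)=v(\wt K)=J$, where $J=\{a\in\GenR:|a|\le2\}$. Let $\lambda\colon Y\to[0,\infty)$ be smooth and proper. By \eqref{lip}, lemma~\ref{uniform} applies to
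\[T(x)=\lambda(f^{-1}(x))=\sigma\big(\phi^{-1}(\lambda)(x)\big),\qquad x\in\wt K,\]
with $b_k=k$. So $f^{-1}(\wt K)\subseteq\wt L$ for some $L\Subset Y$. With $w=\phi(v)$, equation \eqref{points} now gives $w(\wt L)=\sigma(J)$.

For $z\in\C$, put $q(z)=\frac12(|z-2|+|z+2|)$. The level sets of $q$ are the ellipses with foci $\pm2$, and
\[q(z)\ge2,\qquad(\operatorname{Im}z)^2\le q(z)^2-4,\qquad q(z^2-2)=q(z)^2-2.\]
These relations carry over to $\GenC$. Choose $y_\eps\in L$ maximizing $q\circ w_\eps$ on $L$, and put $a=w([y_\eps])$ and $r=q(a)$. Then $a\in\sigma(J)$, and $q\le r$ on $\sigma(J)$. The set $J$ is invariant under $z\mapsto z^2-2$, hence so is $\sigma(J)$. Thus $r^2-2=q(a^2-2)\le r$, which forces $r=2$. It follows that $\sigma(J)\subseteq\GenR$. Every element of $\GenR$ is a quotient $b/\rho^m$ with $b,\rho^m\in J$, so $\sigma(\GenR)\subseteq\GenR$. The same argument for $\phi^{-1}$ shows that $\sigma$ is real.

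Now let $g\in\Gen(\R)$ and $R\in\N$. Choose a bounded real-valued $\psi\in\Cinf(Y)$ and a smooth curve $\gamma\colon(-R,R)\to Y$ with $\psi\circ\gamma=\id$. By \eqref{points}, $t=\phi^{-1}(\psi)$ satisfies $t\circ f=\sigma^{-1}\circ\psi$. So $t$ has real, bounded values, and $g\circ t\in\Gen(X)$. Again by \eqref{points},
\[\phi(g\circ t)\circ\gamma=\sigma\circ g\circ\sigma^{-1}\circ\psi\circ\gamma=g^\sigma\]
on the compactly supported points of $(-R,R)$. Since $R$ is arbitrary, $g^\sigma\in\Gen(\R)$. By symmetry, $g^{\sigma^{-1}}\in\Gen(\R)$.
\end{proof}

\begin{thm}\label{main}
Let $X$, $Y$ be connected manifolds of positive dimension. A map $\phi\colon\Gen(X)\to\Gen(Y)$ is a ring isomorphism iff there are $\sigma\in\Sigma$ and a generalized diffeomorphism $h$ from $Y$ to $X$ such that
\[\phi(u)=(\sigma_*u)\circ h\qquad(u\in\Gen(X)).\]
The pair $(\sigma,h)$ is determined by $\phi$, and $\phi$ is $\GenC$-linear iff $\sigma=\id$.
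\end{thm}
\begin{proof}
Maps of this form are ring isomorphisms by proposition~\ref{lift}. Conversely, let $\phi$ be a ring isomorphism and $\sigma\in\Sigma$ its restriction to $\GenC$. Then $\phi\circ(\sigma_*)^{-1}$ fixes the constants, so it is a $\GenC$-algebra isomorphism. By theorem~\ref{vernaeve}(2), $\dim X=\dim Y$ and this isomorphism is composition with some $h\in\Genld[Y,X]$ that has an inverse in $\Genld[X,Y]$. The inverse is c-bounded and satisfies \eqref{lip}, so $h$ fulfils both hypotheses of proposition~\ref{inversion}. Hence $h$ is a generalized diffeomorphism.

In any such factorization, $\sigma$ is the restriction of $\phi$ to $\GenC$. This gives the last assertion, and $h$ is then unique by theorem~\ref{vernaeve}(2).
\end{proof}

\begin{df}
The manifolds $X$ and $Y$ are \emph{asymptotically diffeomorphic} if there is a sequence of diffeomorphisms $h_n$ from open subsets of $Y$ onto open subsets of $X$ with the following two properties.
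\begin{enumerate}
\item For each $L\Subset Y$ there is $K\Subset X$ such that, for all large $n$, $h_n$ is defined on $L$ and $h_n(L)\subseteq K$.
\item The same holds for the maps $h_n^{-1}$, with $X$ and $Y$ interchanged.
\end{enumerate}
\end{df}

\begin{cor}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\Gen(X)$ and $\Gen(Y)$ are isomorphic as rings;
\item $\Gen(X)$ and $\Gen(Y)$ are isomorphic as $\GenC$-algebras;
\item $X$ and $Y$ are asymptotically diffeomorphic.
\end{enumerate}
\end{cor}
\begin{proof}
$(2)\Rightarrow(1)$ is trivial. For $(1)\Rightarrow(3)$, restrict a representative of the generalized diffeomorphism in theorem~\ref{main} to a sequence $\eps_n\to0$.

$(3)\Rightarrow(2)$: fix compact exhaustions $(L_j)$ of $Y$ and $(K_j)$ of $X$. Let $B_n<\infty$ bound the covariant derivatives of order at most $n$ of the components of $h_n$ and $h_n^{-1}$, on those of the sets $L_1,\dots,L_n$ and $K_1,\dots,K_n$ that lie in their domains. For small $\eps$, let $n(\eps)$ be the largest $n\le1/\eps$ with $B_n\le1/\eps$. Then $n(\eps)\to\infty$, so the nets $(h_{n(\eps)})$ and $(h_{n(\eps)}^{-1})$ are c-bounded and moderate. They define a generalized diffeomorphism.
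\end{proof}

\begin{rem}
Connectedness cannot be dropped. Choose bijections $\tau_1$, $\tau_2$ from $(0,1)$ onto two complementary subsets of $(0,1)$, both mapping each interval $[2^{-k-1},2^{-k})$ into itself. Then $u\mapsto([u_{\tau_1(\eps)}],[u_{\tau_2(\eps)}])$ is a ring isomorphism from $\Gen(X)$ onto $\Gen(X)\times\Gen(X)=\Gen(X\sqcup X)$.
\end{rem}

\begin{rem}
The group $\Sigma$ contains the partial conjugations $c\mapsto ec+(1-e)\bar c$, with $e$ idempotent. It also contains the reparametrizations $[c_\eps]\mapsto[c_{\tau(\eps)}]$, where $\tau$ is a permutation of $(0,1)$ with $\eps^m\le\tau(\eps)\le\eps^{1/m}$ for some $m$. For these elements, $\sigma_*$ is given by the same formulas.

Under the continuum hypothesis they do not generate $\Sigma$, by a standard saturation argument (cf.\ \cite{DFV}). Let $S=\{1/n:n\ge2\}$. Form the reduced product $\mathcal R$, over the cofinite filter, of copies of the ring $\Cinf(\R)$, where the $n$-th copy carries the predicates $\|u\|_{\mathcal C^j([-j,j])}\le n^m$ ($j\in\N$, $m\in\Z$). It is countably saturated \cite{JO} and has cardinality $\aleph_1$. Over each countable subset there is a non-algebraic idempotent, so a branching back-and-forth construction gives $2^{\aleph_1}$ automorphisms of $\mathcal R$ that differ on the idempotents. They preserve moderateness and negligibility. So they induce automorphisms of $e_S\Gen(\R)$, which we extend by the identity on $(1-e_S)\Gen(\R)$. Their restrictions to $\GenC$ lie in $\Sigma$ and act in $2^{\aleph_1}$ ways on the idempotents below $e_S$. Partial conjugations fix these idempotents, and the action on them of a reparametrization that fixes $e_S$ is determined by $\tau|_S$, which leaves only $2^{\aleph_0}$ possibilities.
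\end{rem}

\section{Manifolds with isomorphic algebras}
\begin{thm}\label{rigid}
Let $\Gen(X)$ and $\Gen(Y)$ be isomorphic as rings. Then $X$ and $Y$ are diffeomorphic in each of the following cases:
\begin{enumerate}
\item $X$ is the interior of a compact manifold with (possibly empty) boundary;
\item $\dim X\le2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(h_n)$ be as in corollary~\ref{criterion}, and put $g_n=h_n^{-1}$.

(1) If $X$ is compact, then for large $n$ the set $g_n(X)$ is open and closed in $Y$, so $g_n$ is a diffeomorphism. Otherwise we stretch a collar, in the manner of Brown \cite{Brown}. Write $X=K_0\cup(B\times[0,\infty))$, where $K_0$ is compact with boundary $B$, and put $K_t=K_0\cup(B\times[0,t])$. Choose successively $C\Subset Y$, $a>1$, $D\Subset Y$ and $c>a+1$ such that, for all large $n$,
\[g_n(K_1)\subseteq C,\quad h_n(C)\subseteq K_a,\quad g_n(K_{a+1})\subseteq D,\quad h_n(D)\subseteq O:=\Int K_c.\]

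For each $E\Subset Y$ there is a diffeomorphism $\theta$ of $Y$ that fixes $C$ pointwise and satisfies $\theta(D)\supseteq E$. To see this, choose $b>a+1$ and a large $n$ such that $h_n(E)\subseteq K_b$ and $g_n$ is defined on $K_{b+1}$. Let $s$ be a diffeomorphism of $X$, supported in $(\Int K_{b+1})\setminus K_a$, that maps $K_{a+1}$ onto $K_b$. Then $g_nsh_n$, extended by the identity, is as required.

Call an open embedding $G\colon O\to Y$ \emph{good} if for all $A\Subset O$ and $E\Subset Y$ there is a diffeomorphism $\theta$ of $Y$ that fixes $G(A)$ pointwise and satisfies $\theta(G(O))\supseteq E$. The embedding $G=g_n|_O$, for one fixed large $n$, is good. Indeed, compressing the collar gives a diffeomorphism $\kappa$ of $Y$, with compact support in $G(O)$, such that $\kappa(G(A))\subseteq G(K_1)\subseteq C$. Let $\theta$ fix $C$ pointwise with $\theta(D)\supseteq\kappa(E)$. As $D\subseteq G(O)$, the map $\kappa^{-1}\theta\kappa$ has the required properties. By conjugation, a good embedding followed by a diffeomorphism of $Y$ is again good.

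Let $(E_j)$ be a compact exhaustion of $Y$, and put $G_1=G$ and $A_1=K_{c-1}$. Inductively, choose a good embedding $G_{j+1}$ that equals $G_j$ on $A_j$ and whose image contains $E_j$. Then choose $A_{j+1}\Subset O$ containing $A_j$, $K_{c-1/(j+1)}$ and $G_{j+1}^{-1}(E_j)$. The $G_j$ are eventually independent of $j$ on each compact set, and their limit is a diffeomorphism of $O$ onto $Y$. Finally, $O$ is diffeomorphic to $X$.

(2) By (1), we may assume that $X$ and $Y$ are non-compact surfaces. By Richards \cite{Richards}, they are homeomorphic if they have the same genus and orientability class, and if some homeomorphism between their spaces of ends matches the non-planar ends and the non-orientable ends. Homeomorphic smooth surfaces are diffeomorphic \cite{Munkres}.

Choose exhaustions $(K_j)$ of $X$ and $(L_j)$ of $Y$ by compact connected subsurfaces such that, for each $j$ and all large $n$,
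\[h_n(L_j)\subseteq\Int K_j,\qquad g_n(K_j)\subseteq\Int L_{j+1}.\]
Call the finitely many components of $X\setminus\Int K_j$ and of $Y\setminus\Int L_j$ the $j$-pieces. Their inverse limits are the spaces of ends. Let $P$ be a $(j+1)$-piece of $Y$ and $y\in P$. If $E\subseteq P$ is compact, connected and contains $y$, then for large $n$ the set $h_n(E)$ misses $K_j$, so it lies in the $j$-piece that contains $h_n(y)$. After passing to a diagonal subsequence, we therefore find for each $P$ a $j$-piece $P^*$ of $X$ such that $h_n(E)\subseteq P^*$ for each $E\Subset P$ and all large $n$. In the same way, the maps $g_n$ assign a $j$-piece of $Y$ to each $j$-piece of $X$.

These assignments respect inclusions. Since $h_n(y)$ stays in a compact subset of $P^*$, we have $P\subseteq P^{**}$, and likewise for pieces of $X$. So they induce mutually inverse homeomorphisms between the spaces of ends. Every compact subsurface of a piece $P$ embeds in $P^*$, so non-planar ends and non-orientable ends are preserved.

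Finally, $h_n$ identifies arbitrarily large compact connected subsurfaces of $Y$ with arbitrarily large ones of $X$. Hence $X$ and $Y$ have the same genus, and one is orientable iff the other is. If they are non-orientable but have no non-orientable end, the parity of the number of cross-caps in large subsurfaces also agrees. So the orientability classes are the same.
\end{proof}

The counterexamples are circle bundles that are trivial over every compact subset of the base, a phenomenon familiar from the theory of phantom maps \cite{McGibbon}. The base is built from the usual solenoid embedding of a solid torus. The homology groups that occur are classical torsion-free groups of rank two, of the type introduced by Pontryagin (see \cite[\S88]{Fuchs}).

\begin{thm}\label{examples}
For each $m\ge4$ there are $2^{\aleph_0}$ connected $m$-dimensional manifolds, no two of them homotopy equivalent, whose Colombeau algebras are all isomorphic as $\GenC$-algebras. They include manifolds $X$, $Y$ such that no isomorphism $\Gen(X)\to\Gen(Y)$ is composition with an element of $\Gen[Y,X]$. In particular, $\Gen[Y,X]\ne\Genld[Y,X]$.
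\end{thm}
\begin{proof}
Let $\Delta\subseteq\C$ be the open unit disc and $Z=S^1\times\Delta\times S^1$. For a $2$-adic integer $\alpha=\sum_{n\ge0}a_n2^n\in\Z_2$, with $a_n\in\{0,1\}$, define
\[j^\alpha_n\colon Z\to Z,\qquad j^\alpha_n(z,w,t)=\Big(z^2,\ \frac z2+\frac w4,\ z^{a_n}t\Big).\]
This is a local diffeomorphism with relatively compact image. It is injective, because $\frac z2+\frac w4=-\frac z2+\frac{w'}4$ would give $|z|<\frac12$. The direct limit $X_\alpha$ of these embeddings is a connected $4$-manifold. It is the union of open copies $Z^\alpha_n$ of $Z$, each relatively compact in the next.

Let $\beta=\sum b_n2^n\in\Z_2$, and put $\theta_k(z,w,t)=(z,w,z^kt)$ for $k\in\Z$. Then
\[\theta_k\circ j^\alpha_n=j^\beta_n\circ\theta_{2k+a_n-b_n}.\]
Let $h_N\colon Z^\alpha_N\to Z^\beta_N$ be the identity in the coordinates of $Z$. By downward induction, for each $n\le N$ it restricts to some $\theta_k$ from $Z^\alpha_n$ onto $Z^\beta_n$. Therefore $X_\alpha$ and $X_\beta$ are asymptotically diffeomorphic, and so are their products with $\R^{m-4}$. By corollary~\ref{criterion}, the algebras $\Gen(X_\alpha\times\R^{m-4})$ are all isomorphic.

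The group $H_1(Z^\alpha_n)$ is free abelian on the classes $\zeta_n$ and $\omega$ of the $z$-circle and the $t$-circle, and $\zeta_n=2\zeta_{n+1}+a_n\omega$ in $H_1(Z^\alpha_{n+1})$. So each $H_1(Z_n^\alpha)$ injects into $H_1(X_\alpha)$. Put $\alpha_n=\sum_{k<n}a_k2^k$. The assignment $\omega\mapsto(0,1)$, $\zeta_n\mapsto2^{-n}(1,-\alpha_n)$ identifies $H_1(X_\alpha)$ with
\[E_\alpha=\{(x,y)\in\Z[\tfrac12]^2:\alpha x+y\in\Z_2\}.\]
Indeed, the generators lie in $E_\alpha$, and subtracting a multiple of some $\zeta_n$ from an element of $E_\alpha$ leaves $(0,y)$ with $y\in\Z[\frac12]\cap\Z_2=\Z$. If $E_\alpha=E_\beta$, then $\beta\equiv\alpha_n\pmod{2^n}$ for all $n$, so $\alpha=\beta$. An isomorphism $E_\alpha\to E_\beta$ extends to an element of the countable group $GL_2(\Q)$. Hence the $E_\alpha$ fall into $2^{\aleph_0}$ isomorphism classes, which proves the first assertion.

For the second, let $\alpha\notin\Q$, $X=X_\alpha\times\R^{m-4}$ and $Y=X_0\times\R^{m-4}$. An element of $E_\alpha$ that is divisible by all powers of $2$ satisfies $\alpha x+y=0$, so it is zero. In $E_0$, the non-zero element $\zeta_0=2^n\zeta_n$ is divisible by all powers of $2$. Let $\zeta$ be a loop in $Y$ representing it.

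Suppose that composition with $[f_\eps]$ is an isomorphism, where each $f_\eps$ is defined on all of $Y$. Then $f_\eps\circ\zeta$ is null-homologous in $X$ for every $\eps$. By theorem~\ref{main}, $[f_\eps]$ also has a representative $(h_\eps)$ as in the definition of a generalized diffeomorphism. For small $\eps$, the loops $f_\eps\circ\zeta$ and $h_\eps\circ\zeta$ lie in a fixed compact set and are uniformly close, hence homotopic. This compact set lies in some $Z'=Z^\alpha_n\times B$, with $B$ a bounded open ball. As $H_1(Z')$ injects into $H_1(X)$, the loop $h_\eps\circ\zeta$ is null-homologous in $Z'$. But $Z'$ is relatively compact, so $h_\eps^{-1}$ is defined on it for small $\eps$. Then $\zeta$ is null-homologous in $Y$, a contradiction.
\end{proof}

\begin{rem}
Such examples also exist among open subsets of $\R^9$. Each $X_\alpha$ is a principal circle bundle over an orientable $3$-manifold, and hence parallelizable. The normal bundle of an embedding $X_\alpha\to\R^9$ is then stably trivial of rank $5>\dim X_\alpha$, so it is trivial. Thus $X_\alpha\times\R^5$ is diffeomorphic to an open subset of $\R^9$.
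\end{rem}

Theorems \ref{rigid} and \ref{examples} leave open whether $\Gen(X)$ determines $X$ when $X$ is a $3$-manifold that is not the interior of a compact one. By corollary~\ref{criterion}, this is equivalent to the purely topological question whether asymptotically diffeomorphic $3$-manifolds are diffeomorphic.

\appendix
\section{Inversion of generalized maps between manifolds}
Inverse function theorems for generalized functions on subsets of Euclidean space can be found in \cite{EG, GK}. We need the following global statement for manifolds.

\begin{prop}\label{inversion}
Let $\dim X=\dim Y$ and $h\in\Genld[Y,X]$. Suppose that
\begin{enumerate}
\item for each $L\Subset Y$ there is $M$ such that $|y-y'|\le\rho^{-M}|h(y)-h(y')|$ for all $y,y'\in\wt L$;
\item for each $K\Subset X$ there is $L\Subset Y$ such that $h^{-1}(\wt K)\subseteq\wt L$.
\end{enumerate}
Then $h$ is a generalized diffeomorphism.
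\end{prop}
\begin{proof}
Fix a representative $(h_\eps)$ and give $Y$ the induced Riemannian metric. Let $L\Subset Y$, and take $M\ge0$ as in (1) for a compact neighbourhood of $L$. By moderateness, there are $N\ge0$ and $t_0>0$ such that, for small $\eps$,
\begin{equation}\label{geodesic}
|h_\eps(\exp_y(tv))-h_\eps(y)-t\,dh_\eps(v)|\le\eps^{-N}t^2
\end{equation}
for all $y\in L$, all unit vectors $v\in T_yY$ and all $0\le t\le t_0$. For each $\eps$, choose $(y_\eps,v_\eps)$ minimizing $|dh_\eps(v)|$ among these. Apply (1) to $[y_\eps]$ and $[\exp_{y_\eps}(tv_\eps)]$, with $t=\eps^{M+N+1}$. By \eqref{geodesic}, up to a negligible net,
\[t/2\le\eps^{-M}t\,|dh_\eps(v_\eps)|+\eps t.\]
Hence, for small $\eps$ and all unit vectors $v$ over $L$,
\begin{equation}\label{immersion}
|dh_\eps(v)|\ge\eps^M/4.
\end{equation}

Suppose that $h_\eps$ fails to be injective on $L$ for all $\eps$ in a set $S$ accumulating at $0$. Choose $y_\eps\ne y'_\eps$ in $L$ with the same image for $\eps\in S$, and $y_\eps=y'_\eps$ otherwise. By (1), their distance is negligible. So for small $\eps$, $y'_\eps=\exp_{y_\eps}(t_\eps v_\eps)$ with unit vectors $v_\eps$ and a negligible net $(t_\eps)$ that is positive on $S$. Then \eqref{geodesic} and \eqref{immersion} give $t_\eps\ge\eps^{M+N}/4$ for small $\eps\in S$, a contradiction.

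Let $(L_j)$ be a compact exhaustion of $Y$. If $j(\eps)\to\infty$ slowly enough, then $h_\eps$ is an injective immersion on $\Int L_{j(\eps)}$. We restrict $h_\eps$ to this set. As the dimensions agree, it becomes a diffeomorphism onto an open subset of $X$.

Fix $y_0\in Y$ and let $K\Subset X$. Enlarging $K$, we may assume that it is connected and contains $h_\eps(y_0)$ for small $\eps$. Take $L$ as in (2), and let $L'$ be a compact neighbourhood of $L\cup\{y_0\}$. Suppose that $h_\eps(\partial L')$ meets $K$ for all $\eps$ in a set accumulating at $0$. Choose $y_\eps\in\partial L'$ with $h_\eps(y_\eps)\in K$ for those $\eps$, and $y_\eps=y_0$ for the others. Then $y=[y_\eps]$ satisfies $h(y)\in\wt K$ and $y\notin\wt L$, contrary to (2). So for small $\eps$, the set
\[K\cap h_\eps(L')=K\cap h_\eps(\Int L')\]
is non-empty, closed and open in $K$. Hence $K\subseteq h_\eps(L')$, and $(h_\eps^{-1})$ is c-bounded.

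In local coordinates, the derivatives of $h_\eps^{-1}$ are polynomials in the derivatives of $h_\eps$ and the entries of $(dh_\eps)^{-1}$. By \eqref{immersion} for $L'$, they are moderate on $K$.
\end{proof}

\end{document}
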